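\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\qdeg}{qdeg}
\DeclareMathOperator{\St}{St}
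\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title{Exact $b$-functions of hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $b$-function of the $A$-hypergeometric system $M_A(\beta)$ for every matrix $A$, every parameter $\beta$ and every weight vector. Its roots form the fiber over $\beta$ of the Zariski closure of the graph of the value function of an integer program. Their multiplicities are nilpotency indices of a linear form in explicit quotients of Stanley--Reisner rings; in the Cohen--Macaulay case they can be read off from faces of a polyhedron. It follows that the bounds of Reichelt, Sevenheck and Walther along coordinate hyperplanes are sharp in the sense they expected. We also find the eigenvalues and the largest Jordan blocks of the monodromy on the nearby cycles along these hyperplanes.
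\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

We work in the Weyl algebra $D$ over $\CC$ in the variables $x_0,\ldots,x_n$, and we write $\theta_j=x_j\del_j$.

\begin{dfn}
Fix a weight $w\in\RR^{n+1}$ and put $s=w\cdot\theta=\sum w_j\theta_j$. Let $V^kD$ and $V^{>k}D$ be spanned by the monomials $x^u\del^v$ with $w\cdot(u-v)\geq k$ and $w\cdot(u-v)>k$ respectively. The \emph{$b$-function of $D/I$ for the weight $w$} is the monic polynomial $b_w$ of least degree with $b_w(s)\in I+V^{>0}D$.
\end{dfn}

The unit vector $w=\be_0$ gives the $b$-function of $D/I$ along $x_0=0$. The weight $-\be_0$ gives that of its Fourier transform along the corresponding dual coordinate hyperplane. For the $A$-hypergeometric system $M_A(\beta)$, Reichelt, Sevenheck and Walther confined the roots in these two cases to finite sets defined by quasi-degrees \cite[Theorems 2.5 and 3.4]{RSW}. They expected the bound for the Fourier transform to be sharp, and the bound for $M_A(\beta)$ to be sharp up to integers \cite[Remark 3.6]{RSW}.

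In this note we compute the polynomial $b_w$ itself, with no genericity, homogeneity or normality assumption (Theorem \ref{thm-main}). This confirms both expectations, decides which integers are roots, and gives all multiplicities (Theorems \ref{thm-fourier} and \ref{thm-gkz}). In general a multiplicity is obtained from a linear algebra problem on a polyhedral complex, and Example \ref{exa-noncomb} shows that the face poset of the complex does not determine the answer. If the initial ideal of the toric ideal is Cohen--Macaulay, we solve that problem in closed form. One of the motivations in \cite{RSW} was monodromy. Our method also yields, for all $A$ and $\beta$, the size of the largest Jordan block for each eigenvalue on the nearby cycles (Theorems \ref{thm-fourier-mon} and \ref{thm-gkz-mon}). We do not treat restriction to a generic point, the third topic of \cite{RSW}.

The link with integer programming is due to Saito, Sturmfels and Takayama \cite{SST99}. They found optimal values among the roots of the $b$-function along a hyperplane and related its factors to visible facets. For generic $\beta$ and $w$ the $b$-function is computed in \cite[Proposition 5.1.9]{SST}; see also \cite{Tak}. Certain one-row matrices are treated in \cite{FC}, and Cobo has treated toric ideals of codimension one; see the introduction of \cite{Cobo}. The characteristic polynomial of the monodromy of solutions around a coordinate hyperplane is studied in \cite{FF}.

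We use the distractions and standard pairs of \cite[Section 3.2]{SST}, and we describe graded pieces by ideals of $\CC[\theta]$ in the spirit of \cite{Saito}. For homogeneous $A$ and generic $w$, the local Stanley--Reisner structure of the resulting ``fake indicial ideal'' is worked out by Nagamine \cite{Nag}. Our starting point is that this ideal computes $b_w$ for \emph{every} parameter, so that the initial ideal of the hypergeometric ideal is never needed.

\section{Basic notions and results}

\subsection{$A$-hypergeometric systems}
Let $A=(\ba_0,\ldots,\ba_n)$ be an integer matrix whose columns generate $\ZZ^d$. The semigroup ring $S_A=\CC[\NN A]$ has the basis $t^\bc$, $\bc\in\NN A$. It is the quotient of $R_A=\CC[\del_0,\ldots,\del_n]$ by the toric ideal $I_A$, via $\del_j\mapsto t^{\ba_j}$. For $\beta\in\CC^d$ put
\[
M=M_A(\beta)=D/D(I_A,A\theta-\beta),
\]
where $A\theta-\beta$ stands for its $d$ entries. This module is $\ZZ^d$-graded by $\deg\del_j=\ba_j=-\deg x_j$. For a graded module $N$, let $\deg(N)$ be the set of degrees in which it is nonzero, and let $\qdeg(N)$ be the Zariski closure of $\deg(N)$ in $\CC^d$.

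\begin{ntn}
For $F\subseteq\{0,\ldots,n\}$, let $\NN^F$ and $\CC^F$ consist of the vectors supported in $F$. Their images under $A$ are $\NN F$ and $\CC F$, and $\codim F=d-\dim\CC F$. A \emph{face} of $A$ is the set of indices of the columns on a face of $\RR_{\geq0}A$; the whole cone counts as a face. The primitive integral inner normal of a facet $\tau$ is $h_\tau$. A maximum over the empty set is $0$.
\end{ntn}

\subsection{Cells}
Consider the polyhedron
\[
P=\{L\in(\RR^d)^*\mid L(\ba_j)\le w_j\text{ for all }j\},
\]
which contains no line. If $P$ is empty, Farkas' lemma gives $q\in\NN^{n+1}$ with $Aq=0$ and $w\cdot q<0$. Then $1-\del^q\in I_A$ and $\del^q\in V^{>0}D$, so $b_w=1$. \emph{In Sections 1 and 2 we assume from now on that $P\neq\emptyset$.}

The \emph{cells} are the sets $F_L=\{j\mid L(\ba_j)=w_j\}$ with $L\in P$. Ordered by inclusion they form a poset $\Sigma$, the regular subdivision of $A$ induced by $w$. Intersections of cells are cells. The assignment
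\[
F\longmapsto P_F=\{L\in P\mid F\subseteq F_L\}
\]
is an order reversing bijection from $\Sigma$ to the nonempty faces of $P$, and $\dim P_F=\codim F$. For $L\in P$ and $u\in\RR^{n+1}_{\geq0}$,
\begin{equation}\label{eq-dual}
w\cdot u\geq L(Au),\quad\text{with equality if and only if }\supp u\subseteq F_L.
\end{equation}

A cell $F$ is \emph{interior} if $P_F$ is bounded, or equivalently if no facet of $A$ contains $F$. Since $\NN A$ contains a translate of $\ZZ^d\cap\RR_{\geq0}A$, an interior cell satisfies
\begin{equation}\label{eq-deep}
\bc+m\textstyle\sum_{j\in F}\ba_j\in\NN A\quad\text{for each }\bc\in\ZZ^d\text{ and all }m\gg0.
\end{equation}

We identify posets with their order complexes \cite{Bj}. \emph{Acyclic} means that the reduced homology over $\CC$ vanishes, so the empty poset is not acyclic. The poset $\Sigma_{>F}$ is that of the nonzero cones in the normal fan of $P_F$. It is therefore a sphere of dimension $\codim F-1$ if $F$ is interior, and a ball of that dimension otherwise.

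\begin{dfn}
A \emph{complex} is a nonempty set $\Phi\subseteq\Sigma$ that is closed under passage to smaller cells. Let
\[
\CC[\Phi]=\CC[z_0,\ldots,z_n]/(z^u\mid \supp u\text{ lies in no member of }\Phi)
\]
be the coordinate ring of $\bigcup_{F\in\Phi}\CC^F$. With $\omega=w\cdot z$, put
\[
\mu(\Phi)=\min\{m\mid \omega^m=0\text{ in }\CC[\Phi]/(Az)\}.
\]
\end{dfn}

Clearly $\mu(\Phi)\geq1$, and $\mu(\Phi)\le\mu(\Phi')$ if $\Phi\subseteq\Phi'$. Proposition \ref{prp-mu} shows that $\mu(\Phi)\le d+1$.

\subsection{The value function}
For $\bc\in\NN A$ let
\[
\nu(\bc)=\min\{w\cdot u\mid u\in\NN^{n+1},\ Au=\bc\}.
\]
The minimum exists: by \eqref{eq-dual}, only the finitely many componentwise minimal $u$ need to be considered. The function $\nu$ is subadditive. For a cell $F$ we call $\bc$ \emph{$F$-stable} if $\nu(\bc+Aq)=\nu(\bc)+w\cdot q$ for all $q\in\NN^F$.

\begin{dfn}
A \emph{$\beta$-pair} $(\bc,G)$ consists of a cell $G$ and a $G$-stable $\bc\in\NN A$ such that $\beta=\bc+A\lambda$ for some $\lambda\in\CC^G$. Its \emph{value} is
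\[
\eps(\bc,G)=\nu(\bc)+w\cdot\lambda=\nu(\bc)+L(\beta-\bc)\qquad(L\in P_G).
\]
Let $\Phi(\bc,G)$ be the complex generated by the cells $F\supseteq G$ for which $\bc$ is $F$-stable. The pair is \emph{full} if $G$ is interior and $\bc$ is $F$-stable for all cells $F\supseteq G$.
\end{dfn}

\begin{thm}\label{thm-main}
The $b$-function $b_w$ of $M_A(\beta)$ has the following properties.
\begin{enumerate}
\item A number $\eps$ is a root if and only if $(\beta,\eps)$ lies in the Zariski closure of $\{(\bc,\nu(\bc))\mid\bc\in\NN A\}$ in $\CC^{d+1}$.
\item One has
\[
b_w(s)=\lcm\bigl\{(s-\eps(\bc,G))^{\mu(\Phi(\bc,G))}\bigm|(\bc,G)\text{ a $\beta$-pair}\bigr\}.
\]
\item If $R_A/\ini_w(I_A)$ is Cohen--Macaulay, then
\[
b_w(s)=\lcm\bigl\{(s-\eps(\bc,G))^{1+\codim G}\bigm|(\bc,G)\text{ a full $\beta$-pair}\bigr\}.
\]
\item Let $\rho$ be the largest dimension of a bounded face of $P$. Then every root has multiplicity at most $\rho+1$. For $\beta=0$, the root $0$ has multiplicity $\rho+1$.
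\end{enumerate}
\end{thm}

Here $\ini_w$ selects the terms of largest weight, $\del_j$ having weight $w_j$.

\section{The $b$-function for an arbitrary weight}

\subsection{Graded pieces}
For $u\in\NN^{n+1}$ put
\[
[\theta]_u=x^u\del^u=\prod_j\theta_j(\theta_j-1)\cdots(\theta_j-u_j+1).
\]
These polynomials form a basis of $\CC[\theta]$. Call $W\subseteq\NN^{n+1}$ an \emph{upper set} if $W+\NN^{n+1}\subseteq W$, and let $\langle W\rangle$ be the span of the $[\theta]_u$ with $u\in W$. Then
\begin{equation}\label{eq-vanish}
\langle W\rangle=\{f\in\CC[\theta]\mid f\text{ vanishes on }\NN^{n+1}\smallsetminus W\}.
\end{equation}
Indeed, $[\theta]_u$ is nonzero at $v\in\NN^{n+1}$ exactly when $v\geq u$, which gives ``$\subseteq$''. If $f\notin\langle W\rangle$, take a minimal $u\notin W$ for which $[\theta]_u$ occurs in $f$. Then $f(u)\neq0$.

For $\bc\in\ZZ^d$ define an upper set and a function on it by
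\[
W_\bc=\{u\in\NN^{n+1}\mid \bc+Au\in\NN A\},\qquad g_\bc(u)=w\cdot u-\nu(\bc+Au).
\]
For $u\in W_\bc$ and $q\in\NN^{n+1}$, subadditivity gives
\begin{equation}\label{eq-g}
g_\bc(u+q)\geq g_\bc(u)+g_0(q)\geq g_\bc(u).
\end{equation}
So the subsets $W_\bc^k$ and $W_\bc^{>k}$ of $W_\bc$ where $g_\bc\geq k$ and $g_\bc>k$ are upper sets. The complement of $W_0^{>0}$ is the set of optimal solutions
\[
\calO=\{u\in\NN^{n+1}\mid w\cdot u=\nu(Au)\}.
\]
Let $\overline\calO$ be its Zariski closure in $\CC^{n+1}$. We regard the (reduced) coordinate ring of a closed subset of $\CC^{n+1}$ as a quotient of $\CC[\theta]$. Finally let $U^k$ and $U^{>k}$ be the images of $V^kD$ and $V^{>k}D$ in $M$.

\begin{lem}\label{lem-graded}
There is an isomorphism of $\CC[\theta]$-modules
\[
M_\bc\cong\langle W_\bc\rangle/(A\theta-\beta+\bc)\langle W_\bc\rangle
\]
under which $(U^k)_\bc$ and $(U^{>k})_\bc$ are the images of $\langle W_\bc^k\rangle$ and $\langle W_\bc^{>k}\rangle$. In particular, $b_w$ is the minimal polynomial of $s$ in $\CC[\overline\calO]/(A\theta-\beta)$.
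\end{lem}

\begin{proof}
The degree $\bc$ part of $D/DI_A=\CC[x]\otimes_\CC S_A$ has the basis $m_u=x^u\otimes t^{\bc+Au}$, $u\in W_\bc$. We have $\theta_jm_u=u_jm_u+m_{u+\be_j}$, and the $[\theta]_u$ satisfy the same identity. So $m_u\mapsto[\theta]_u$ is a $\CC[\theta]$-linear isomorphism onto $\langle W_\bc\rangle$. For $Q\in D$ of degree $\bc$ one has $Q(A\theta-\beta)=(A\theta-\beta+\bc)Q$, which gives the formula for $M_\bc$.

A monomial $x^u\del^v$ has degree $\bc$ if and only if $Av=\bc+Au$, and then it maps to $m_u$. For fixed $u$, the largest value of $w\cdot(u-v)$ among these monomials is $g_\bc(u)$. This identifies the filtrations.

For $\bc=0$ the class of $1$ corresponds to $1$. By \eqref{eq-vanish} we obtain $(M/U^{>0})_0\cong\CC[\overline\calO]/(A\theta-\beta)$, and the last claim follows.
\end{proof}

An upper set has finitely many minimal elements, so membership in it depends only on the numbers $\min(u_j,K)$ for some large $K$. Hence a difference of two upper sets, such as $\calO$, is a finite union of sets $u+\NN^\sigma$. Note that for a cell $F$ the inclusion $u+\NN^F\subseteq\calO$ means that $u\in\calO$ and $Au$ is $F$-stable.

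\begin{lem}\label{lem-cell}
If $u+\NN^\sigma\subseteq\calO$, then $u+\NN^F\subseteq\calO$ for some cell $F\supseteq\sigma$.
\end{lem}

\begin{proof}
Let $p=\sum_{j\in\sigma}\be_j$. Since $\calO$ is closed downwards, it contains $\NN p$. So $p$ minimizes $w$ on the rational points of $\{q\geq0\mid Aq=Ap\}$, and hence on all its points. By strict complementary slackness \cite[Section 7.9]{Sch}, there are $L\in P$ and $q\geq0$ with $Aq=Ap$, $w\cdot q=w\cdot p=L(Ap)$ and $\supp q=F_L$. By \eqref{eq-dual}, $\sigma\subseteq F_L$, and $q$ may be replaced by a rational vector with the same support and the same image under $A$.

If $m\in\NN$ and $mq$ is integral, then $u+mq$ has the same image and the same weight as $u+mp$. Thus $u+mq\in\calO$. Each element of $u+\NN^{F_L}$ lies below such a vector.
\end{proof}

\begin{lem}\label{lem-local}
Let $Y=\bigcup_i(u^i+\CC^{F_i})$ be a finite union with $u^i\in\NN^{n+1}$ and $F_i\in\Sigma$. For $v\in Y$ consider the $F_i$ with $v\in u^i+\CC^{F_i}$. Let $\Phi_v$ be the complex they generate and $G_v$ their intersection. Then $v_j\in\NN$ for $j\notin G_v$. For $\gamma\in\CC^d$, a polynomial $f(s)$ is zero in $\CC[Y]/(A\theta-\gamma)$ if and only if it is divisible by $(s-w\cdot v)^{\mu(\Phi_v)}$ for all $v\in Y$ with $Av=\gamma$. Only finitely many numbers $w\cdot v$ occur here.
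\end{lem}

\begin{proof}
The first claim is clear. Vanishing can be tested in the local rings at the points $v$. In the coordinates $z=\theta-v$, such a local ring is the localization of the graded ring $\CC[\Phi_v]/(Az)$ at the origin. A nonzero $f(s)$ becomes a unit times $\omega^m$, where $m$ is the order of $f$ at $w\cdot v$. A homogeneous element vanishes in this localization only if it is zero, which proves the second claim. If $v\in u^i+\CC^{F_i}$ and $L\in P_{F_i}$, then $w\cdot v=w\cdot u^i+L(\gamma-Au^i)$ depends only on $i$.
\end{proof}

\subsection{Bounds for $\mu$}
For a complex $\Phi$ put
\begin{align*}
\Phi^\circ&=\{G\in\Phi\mid G\text{ is interior and }\Sigma_{>G}\subseteq\Phi\},\\
\Phi^*&=\{G\in\Phi\mid\Phi_{>G}\text{ is not acyclic}\}.
\end{align*}
Then $\Phi^\circ\subseteq\Phi^*$. The lower bound below uses the volume polynomial as in \cite{PK}. The upper bound uses the standard cochain complex of a diagram of modules on a poset; compare \cite{Yuz}.

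\begin{prp}\label{prp-mu}
Let $\Phi$ be a complex.
\begin{enumerate}
\item If $G\in\Phi^\circ$, then $\mu(\Phi)\geq1+\codim G$.
\item If each chain in $\Phi^*$ has at most $\ell$ elements, then $\mu(\Phi)\le\ell$.
\item If $\Phi$ is generated by cells containing the cell $G$, then all members of $\Phi^*$ contain $G$.
\end{enumerate}
In particular, if $\Phi^*=\Phi^\circ$ then $\mu(\Phi)=1+\max\{\codim G\mid G\in\Phi^\circ\}$.
\end{prp}

\begin{proof}
(1) We may assume that $r=\codim G$ is positive. Let $B\subseteq G$ index a basis of $\CC G$. For $y\in\RR^{n+1}$ put
\[
Q(y)=\{L\mid L(\ba_j)=y_j\text{ for }j\in B,\quad L(\ba_j)\le y_j\text{ for }j\notin G\}.
\]
Then $Q(w)=P_G$ is an $r$-dimensional polytope, and all the inequalities are strict on its relative interior. So for $y$ near $w$, $Q(y)$ is an $r$-dimensional polytope in a translate of $G^\perp$, and its volume is continuous at $y=w$.

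Consider the sets $\sigma$ that index a basis of $\RR^d$ and satisfy $\sigma\cap G=B$. Let $L_{\sigma,y}$ be the functional with value $y_j$ on $\ba_j$ for $j\in\sigma$. The equations $L_{\sigma,y}(\ba_j)=y_j$, $j\notin\sigma\cup G$, define finitely many hyperplanes in $\RR^{n+1}$. Choose a component $\Omega$ of their complement with $w$ in its closure. For $y\in\Omega$ the polytope $Q(y)$ is simple, and its vertices are the $L_{\sigma,y}$ with $\sigma$ in a set $\mathcal T$ that does not depend on $y$. Letting $y$ tend to $w$ gives $L_{\sigma,w}\in P_G$. Hence each $\sigma\in\mathcal T$ lies in a cell containing $G$, and so in a member of $\Phi$.

Lawrence's formula \cite{Law} expresses the volume of a simple $r$-polytope as a linear combination of the $r$-th powers of the values of a generic affine function at the vertices. The coefficients depend only on the edge directions and on the linear part of the function. Thus, for a generic $\xi\in\RR^d$ and suitable constants $\kappa_\sigma$, the form
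\[
f(y)=\sum_{\sigma\in\mathcal T}\kappa_\sigma L_{\sigma,y}(\xi)^r
\]
of degree $r$ equals $\vol Q(y)$ on $\Omega$.

Let $z_j$ act as $\del/\del y_j$. The summand of $\sigma$ involves only the $y_j$ with $j\in\sigma$, so the monomials defining $\CC[\Phi]$ kill $f$. Adding a multiple of a row of $A$ to $y$ translates $Q(y)$, so the entries of $Az$ kill $f$. On the other hand,
\[
\omega^r\bullet f=r!\,f(w)=r!\vol(P_G)\neq0.
\]
Therefore $\omega^r\neq0$ in $\CC[\Phi]/(Az)$.

(2) We first show that $\Phi^*_{\geq H}$ is acyclic for each $H\in\Phi$. Start with the cone $\Phi_{\geq H}$ and delete the cells outside $\Phi^*$ one at a time, smaller cells first. When $H'$ is deleted, its link is a join with the acyclic factor $\Phi_{>H'}$. So the link is acyclic and the homology does not change.

Write $\CC[z_H]$ for the coordinate ring of $\CC^H$. Let $C^i$ be the direct sum of the modules $\CC[z_{H_0}]$ over all chains $H_0\subsetneq\cdots\subsetneq H_i$ in $\Phi^*$. Alternating sums of restriction maps give a complex
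\[
0\to\CC[\Phi]\to C^0\to\cdots\to C^{\ell-1}\to0
\]
of $\NN^{n+1}$-graded $\CC[z]$-modules. Its part of degree $u$ is zero if $\supp u$ lies in no member of $\Phi$. Otherwise it is the augmented cochain complex of $\Phi^*_{\geq H}$, where $H$ is the smallest cell containing $\supp u$. So the complex is exact.

On $\CC[z_H]$ the form $\omega$ acts as $L(Az)$ for any $L\in P_H$. Hence $\omega$ kills the Koszul homology $H_\bullet(Az;C^i)$. Let $K^i$ be the kernel of $C^i\to C^{i+1}$, so that $K^\ell=0$. The sequences $0\to K^i\to C^i\to K^{i+1}\to0$ show by descending induction that $\omega^{\ell-i}$ kills $H_\bullet(Az;K^i)$. As $K^0=\CC[\Phi]$, the power $\omega^\ell$ kills $\CC[\Phi]/(Az)$.

(3) For $H'\in\Phi$ there is a smallest cell $H'\vee G$ containing $H'\cup G$, and it belongs to $\Phi$. If $H\in\Phi$ does not contain $G$, the relations $H'\subseteq H'\vee G\supseteq H\vee G$ contract $\Phi_{>H}$ to its point $H\vee G$.

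The last assertion follows since the codimensions along a chain are distinct.
\end{proof}

For a cell $G$, let $\St(G)$ be the complex generated by all cells containing $G$. By (3) and the description of $\Sigma_{>H}$, both $\St(G)^*$ and $\St(G)^\circ$ consist of the interior cells containing $G$. Thus
\begin{equation}\label{eq-star}
\mu(\St(G))=1+\max\{\codim H\mid H\supseteq G\text{ an interior cell}\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm-main}}
By Lemma \ref{lem-cell}, $\calO$ is a finite union $\bigcup_i(u^i+\NN^{F_i})$ with cells $F_i$. Lemmas \ref{lem-graded} and \ref{lem-local}, with $Y=\overline\calO$, give
\begin{equation}\label{eq-b}
b_w(s)=\lcm\{(s-w\cdot v)^{\mu(\Phi_v)}\mid v\in\overline\calO,\ Av=\beta\}.
\end{equation}

\emph{Part (1).} The linear map $v\mapsto(Av,w\cdot v)$ sends $\calO$ onto the graph of $\nu$. It sends $\overline\calO$ onto a finite union of affine subspaces. This union is closed, so it is the closure of the graph. Now use \eqref{eq-b}.

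\emph{Part (2).} Let $v$ be as in \eqref{eq-b}. Define $u\in\NN^{n+1}$ to be $v$ outside $G_v$ and zero on $G_v$. If $v\in u^i+\CC^{F_i}$, then $u$ agrees with $u^i$ outside $F_i$, and so $u+\NN^{F_i}\subseteq\calO$ because $\calO$ is closed downwards. Hence $(Au,G_v)$ is a $\beta$-pair with value $w\cdot v$, and $\Phi_v\subseteq\Phi(Au,G_v)$.

Conversely, let $(\bc,G)$ be a $\beta$-pair. Choose $u\in\calO$ with $Au=\bc$ and $\lambda\in\CC^G$ with $\beta=\bc+A\lambda$. We may add to the decomposition of $\calO$ the sets $u+\NN^F$, for all cells $F\supseteq G$ such that $\bc$ is $F$-stable. Then $v=u+\lambda$ occurs in \eqref{eq-b}, with $w\cdot v=\eps(\bc,G)$ and $\Phi_v\supseteq\Phi(\bc,G)$. Since $\mu$ is monotone, (2) follows.

\emph{Part (3).} The ideal $\ini_w(I_A)$ is spanned by the $\del^u$ with $u\notin\calO$ and the $\del^u-\del^v$ with $u,v\in\calO$ and $Au=Av$. Grade $T=R_A/\ini_w(I_A)$ by giving $\del_j$ the degree $(\ba_j,w_j)$. Then $T$ is one-dimensional in the degrees $(\bc,\nu(\bc))$ and zero in all others.

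For a cell $F$ let $\frakp_F=(\del_j\mid j\notin F)\subseteq T$. By \eqref{eq-dual}, $\NN^F$ is the set of those $u\in\calO$ with $Au\in\NN F$. So $T/\frakp_F\cong\CC[\NN F]$ and $\frakp_F$ is prime. A maximal chain of cells above $F$ shows that $\frakp_F$ has height at least $\codim F$.

Let $(\bc,G)$ be a $\beta$-pair, let $\Phi=\Phi(\bc,G)$, and choose $u\in\calO$ with $Au=\bc$. We claim that $\Phi^*=\Phi^\circ$; the argument follows that of Reisner's criterion. Take $H\in\Phi^*$ and put $r=\codim H$. Then $H\supseteq G$ by Proposition \ref{prp-mu}(3). Since $T$ is Cohen--Macaulay, $H^i_{\frakp_H}(T)=0$ for $i<r$. So the \v Cech complex of $T[\del_j^{-1}\mid j\in H]$ on the variables $\del_j$, $j\notin H$, has no cohomology below degree $r$.

Consider its part of degree $(\bc,\nu(\bc))$. The term indexed by a set $\sigma$ is the direct limit of the pieces of $T$ of degree $(A(u+q),w\cdot(u+q))$ for $q\in\NN^{H\cup\sigma}$. It is $\CC\cdot\del^u$ if $u+\NN^{H\cup\sigma}\subseteq\calO$, and zero otherwise. By Lemma \ref{lem-cell} we obtain, shifted by one, the augmented cochain complex of the simplicial complex
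\[
\Delta=\{\sigma\mid\sigma\cap H=\emptyset,\ H\cup\sigma\text{ lies in a member of }\Phi\}.
\]
Send a nonempty $\sigma\in\Delta$ to the smallest cell containing $H\cup\sigma$, and send $F\in\Phi_{>H}$ to $F\smallsetminus H$. These maps preserve order, and both composites are comparable to the identity. Hence $\Delta$ and $\Phi_{>H}$ are homotopy equivalent.

It follows that $\Phi_{>H}$ has no reduced homology below degree $r-1$. As it is not acyclic, it carries a nonzero $(r-1)$-cycle. But it is a subcomplex of $\Sigma_{>H}$, a ball or sphere of dimension $r-1$. So $\Sigma_{>H}$ is a sphere and equals $\Phi_{>H}$. This means $H\in\Phi^\circ$, proving the claim.

By Proposition \ref{prp-mu}, $\mu(\Phi)=1+\codim H$ for some $H\in\Phi^\circ$ containing $G$. Then $(\bc,H)$ is a full $\beta$-pair with the same value as $(\bc,G)$. Conversely, every full pair $(\bc,G)$ has $\mu(\Phi(\bc,G))\geq1+\codim G$. Thus (3) follows from (2).

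\emph{Part (4).} If $G$ is the smallest cell, then $\St(G)=\Sigma$, so $\mu(\Sigma)=\rho+1$ by \eqref{eq-star}. This bounds all $\mu(\Phi)$. For $\beta=0$, the pair $(0,G)$ has value $0$, and $\Phi(0,G)=\Sigma$ by \eqref{eq-dual}. \qed

\begin{exa}\label{exa-noncomb}
Part (3) needs its hypothesis, and the posets $\Phi\subseteq\Sigma$ do not determine the multiplicity in part (2). For $\kappa\in\{0,1\}$ let
\[
A=\begin{pmatrix}2&-2&0&0&1&1\\0&\kappa&1&-1&1&-1\end{pmatrix},\qquad w=(1,1,1,1,10,10),\qquad\beta=(1,0).
\]
In both cases $P$ is a quadrilateral. The maximal cells are $\{0,2\}$, $\{0,3\}$, $\{1,2\}$, $\{1,3\}$, and each indexes a basis of $2\ZZ\times\ZZ$. Put $\varphi_G(\bc)=\max_{L\in P_G}L(\bc)$. An optimal solution has $u_4+u_5\le1$. Hence $\nu(\bc)=\varphi_\emptyset(\bc)$ if the first entry of $\bc$ is even, and $\nu(\bc)=10+\min_{j=4,5}\varphi_\emptyset(\bc-\ba_j)$ if it is odd.

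If $\bc$ is $G$-stable, adding a large multiple of $\sum_{j\in G}\ba_j$ shows that $\varphi_\emptyset$ may be replaced by $\varphi_G$ in these formulas. So the value of a $\beta$-pair $(\bc,G)$ is either $\varphi_G(\beta)\le\frac12$ or
\[
10+\min\{\varphi_G(0,1),\varphi_G(0,-1)\}.
\]
It can be $11$ only for $G$ in $\Phi=\{\emptyset,\{0\},\{1\}\}$, and one has $\Phi(\beta,\emptyset)=\Phi$. Thus no full pair has value $11$, and yet $11$ is a root of multiplicity $\mu(\Phi)$. Here $\omega=z_0+z_1$ and
\[
\CC[\Phi]/(Az)=\CC[z_0,z_1]/(z_0z_1,\ z_0-z_1,\ \kappa z_1).
\]
The root is therefore double for $\kappa=0$ and simple for $\kappa=1$.
\end{exa}

\subsection{Jordan blocks}
Let $w$ be integral. If $Q=x^u\del^v$ has $w\cdot(u-v)=k$, then $sQ=Q(s+k)$. Hence $b_w(s-k)$ kills $U^k/U^{k+1}$. So $s$ acts locally finitely on $M/U^k$, and its generalized eigenspace for a given $\alpha\in\CC$ does not depend on $k\gg0$. We denote this eigenspace by $\Psi^\alpha$ and put
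\[
m(\alpha)=\min\{m\in\NN\mid(s-\alpha)^m\Psi^\alpha=0\}.
\]

For $w=\be_0$, the $\Psi^\alpha$ are the graded pieces of the Kashiwara--Malgrange filtration along $x_0=0$ \cite{Kas}. They are the components of the nearby cycles for $\alpha\notin\ZZ_{<0}$, and the unipotent vanishing cycles for $\alpha\in\ZZ_{<0}$. Up to the choice of orientation the monodromy is $\exp(2\pi is)$, so $m(\alpha)$ is the size of its largest Jordan block on $\Psi^\alpha$.

\begin{prp}\label{prp-jordan}
For $X\subseteq\ZZ^d$, let $m_X(\alpha)$ be the maximum of $1+\codim G$ over the interior cells $G$ for which some $v\in\NN^{n+1}+\CC^G$ satisfies $w\cdot v=\alpha$ and $\beta-Av\in X$. Then
\[
m_{\NN A}(\alpha)\le m(\alpha)\le m_{\ZZ^d}(\alpha).
\]
\end{prp}

\begin{proof}
Fix $\bc$ and $k$, and write $W_\bc\smallsetminus W_\bc^k$ as a finite union of sets $u+\NN^\sigma$. On each of them $g_\bc<k$, so \eqref{eq-g} forces $g_0=0$ on $\NN^\sigma$. By Lemma \ref{lem-cell}, $\sigma$ lies in a cell. Thus $W_\bc\smallsetminus W_\bc^k$ is contained in a set $Y$ as in Lemma \ref{lem-local}.

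By \eqref{eq-vanish}, the ideal of $Y$ multiplies $\langle W_\bc\rangle$ into $\langle W_\bc^k\rangle$. So $(M/U^k)_\bc$ is a module over $\CC[Y]/(A\theta-\beta+\bc)$. Each $v\in Y$ satisfies $\Phi_v\subseteq\St(G_v)$ and $v\in\NN^{n+1}+\CC^{G_v}$. By Lemma \ref{lem-local} and \eqref{eq-star}, the minimal polynomial of $s$ in this ring has order at most $m_{\ZZ^d}(\alpha)$ at $\alpha$. This is the upper bound.

Now let $G$ be interior and $v\in u+\CC^G$, with $u\in\NN^{n+1}$, $w\cdot v=\alpha$ and $\bc=\beta-Av\in\NN A$. Then $\langle W_\bc\rangle=\CC[\theta]$. For a cell $F$, $L\in P_F$ and $q\in\NN^F$, \eqref{eq-dual} gives
\[
g_\bc(u+q)\le w\cdot u-L(\bc+Au).
\]
So for large $k$ the ideal $\langle W_\bc^k\rangle$ vanishes on $Y=\bigcup_{F\in\Sigma_{\geq G}}(u+\CC^F)$. Then $(M/U^k)_\bc$ surjects onto $\CC[Y]/(A\theta-\beta+\bc)$. For this $Y$ we have $\Phi_v=\St(G)$, and Lemma \ref{lem-local} and \eqref{eq-star} give $m(\alpha)\geq1+\codim G$.
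\end{proof}

\section{Restricting the Fourier transform}

As in \cite{RSW}, let $\calF^{-1}$ send $\del_j$ to $y_j$ and $x_j$ to $-\delta_j$, where $\delta_j=\del/\del y_j$. After reordering the columns it is enough to treat the hyperplane $y_0=0$. We write the $b$-function $\tilde b$ of $\calF^{-1}(M_A(\beta))$ along it in the variable $\tilde s=\calF^{-1}(\theta_0)=-\delta_0y_0$. Then
\[
\tilde b(\tilde s)=\pm b_w(-\tilde s)\quad\text{for }w=-\be_0.
\]
We fix this weight for the present section and put $N=S_A/\del_0S_A$.

The following example shows what the multiplicities depend on.

\begin{exa}
Let $A=\begin{pmatrix}1&0&2&3\\1&1&1&1\end{pmatrix}$. Its facet normals are $h(\bc)=c_1$ and $h'(\bc)=3c_2-c_1$. Here
\[
N=\CC[\del_1,\del_2,\del_3]/(\del_1\del_2,\del_1\del_3,\del_2^2),
\]
and $\qdeg(N)$ consists of the lines $h=0$, $h'=0$ and $h'=1$. By Lemma \ref{lem-graded}, $\tilde b$ is the minimal polynomial of $\theta_0$ modulo $\theta_1\theta_2$, $\theta_1\theta_3$, $\theta_2(\theta_2-1)$ and $A\theta-\beta$. One finds
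\[
\tilde b=\tilde s^2(\tilde s+\tfrac12)\ \text{ for }\beta=(0,0),\qquad
\tilde b=\tilde s(\tilde s-\tfrac12)\ \text{ for }\beta=(0,\tfrac13).
\]
Both parameters lie on two of the three lines, but only the lattice point produces a double root.
\end{exa}

\begin{thm}\label{thm-fourier}
Let $\eta\in\CC$ and $\gamma=\beta-\eta\ba_0$.
\begin{enumerate}
\item The number $\eta$ is a root of $\tilde b$ if and only if $\gamma\in\qdeg(N)$.
\item Let $F$ be a face of $A$ and $\bc\in\NN A$, with $\bc+\NN F\subseteq\deg(N)$ and $\gamma\in\bc+\CC F$. Let $\Phi$ be generated by the cells $F'\cup\{0\}$, for the faces $F'\supseteq F$ with $\bc+\NN F'\subseteq\deg(N)$. The multiplicity of $\eta$ is the maximum of $\mu(\Phi)$ over all such $(\bc,F)$.
\item If $S_A$ is Cohen--Macaulay, the multiplicity of $\eta$ is the largest codimension of a face $F$ for which some $\bc\in\NN A\cap(\gamma+\CC F)$ satisfies $\bc+\NN\tau\subseteq\deg(N)$ for all facets $\tau\supseteq F$.
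\item If $S_A$ is normal, the multiplicity of $\eta$ is the largest codimension of a face $F$ with
\[
\gamma\in\ZZ^d+\CC F\quad\text{and}\quad0\le h_\tau(\gamma)<h_\tau(\ba_0)\ \text{ for all facets }\tau\supseteq F.
\]
\end{enumerate}
\end{thm}

The ``only if'' in (1) is \cite[Theorem 2.5]{RSW}.

\begin{proof}
If $\del_0$ is a unit of $S_A$, then $P=\emptyset$, $\tilde b=1$, $N=0$ and every facet contains the index $0$. All claims hold in this case. Otherwise $P\neq\emptyset$, and each element of $\NN A$ is uniquely of the form $\bc+k\ba_0$ with $\bc\in\deg(N)$ and $k\in\NN$. Its value under $\nu$ is $-k$. So the closure of the graph of $\nu$ is
\[
\{(\gamma'+\eta'\ba_0,-\eta')\mid\gamma'\in\qdeg(N),\ \eta'\in\CC\},
\]
and Theorem \ref{thm-main}(1) gives (1).

The cells are the sets $F$ and $F\cup\{0\}$, for the faces $F$ of $A$ with $0\notin F$. For either cell, $\bc+k\ba_0$ is stable exactly when $\bc+\NN F\subseteq\deg(N)$. This inclusion by itself forces $0\notin F$. Thus every $\beta$-pair can be replaced by one of the form $(\bc,F\cup\{0\})$ with $\bc\in\deg(N)$, keeping its value and its complex. The value is $-\eta$ exactly when $\gamma\in\bc+\CC F$. Now Theorem \ref{thm-main}(2) gives (2).

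Membership of $u$ in $\calO$ does not depend on $u_0$, and $R_A/\ini_w(I_A)$ is a polynomial ring in $\del_0$ over $N$. It is Cohen--Macaulay if $S_A$ is. An interior cell contains $0$. The pair $(\bc,F\cup\{0\})$ is full if and only if $\bc+\NN\tau\subseteq\deg(N)$ for all facets $\tau\supseteq F$. Since $1+\codim(F\cup\{0\})=\codim F$, Theorem \ref{thm-main}(3) gives (3).

Finally let $S_A$ be normal. For $\bc\in\ZZ^d$ and a face $F$, the set $\bc+\NN F$ meets $\NN A$ if and only if $h_\tau(\bc)\geq0$ for all facets $\tau\supseteq F$. So $\gamma+\CC F$ meets $\NN A$ if and only if $\gamma\in\ZZ^d+\CC F$ and $h_\tau(\gamma)\geq0$ for these facets. Likewise, for $\bc\in\NN A$, the set $\bc-\ba_0+\NN\tau$ misses $\NN A$ if and only if $h_\tau(\bc)<h_\tau(\ba_0)$. Normal semigroup rings are Cohen--Macaulay \cite{Hoc}, so (4) follows from (3).
\end{proof}

The components of the nearby cycles of $\calF^{-1}(M_A(\beta))$ along $y_0=0$ are the spaces $\Psi^{-\eta}$ with $\eta\notin\NN$. Their largest Jordan blocks depend only on the cone, on $\ba_0$ and on $\beta$ modulo $\ZZ^d$.

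\begin{thm}\label{thm-fourier-mon}
For $\eta\notin\NN$, the nilpotency index of $\tilde s-\eta$ on $\Psi^{-\eta}$ is the largest codimension of a face $F$ of $A$ such that $\beta-\eta\ba_0\in\ZZ^d+\CC F$ and no facet contains $F\cup\{0\}$.
\end{thm}

\begin{proof}
If $\del_0$ is a unit, then $U^k=M$ for all $k$ and both numbers are zero. Otherwise put $\alpha=-\eta$. By the description of the cells above, the number in the statement is $m_{\ZZ^d}(\alpha)$, and it depends only on $\alpha$ modulo $\ZZ$. If it is positive, take $G$ and $v$ that realize it. Replacing $v$ by $v-k\sum_{j\in G}\be_j$ changes $\alpha$ to $\alpha+k$. So \eqref{eq-deep} and Proposition \ref{prp-jordan} give $m(\alpha+k)=m_{\ZZ^d}(\alpha)$ for $k\gg0$. If $m_{\ZZ^d}(\alpha)=0$, the upper bound alone gives this.

The composites of $\del_0\colon\Psi^{\alpha'}\to\Psi^{\alpha'+1}$ and $x_0\colon\Psi^{\alpha'+1}\to\Psi^{\alpha'}$ are $-s$ and $1-s$, which are invertible on these spaces when $\alpha'\neq0$. Since $s\del_0=\del_0(s+1)$, it follows that $m(\alpha')=m(\alpha'+1)$ for $\alpha'\neq0$. As $0\notin\alpha+\NN$, we get $m(\alpha)=m(\alpha+k)$.
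\end{proof}

\section{$b$-functions for the hypergeometric system}

In this section $w=\be_0$, so that $s=x_0\del_0$ and $0\in P$. We write $b=b_w$.

\subsection{Restriction along a hyperplane}

\begin{ntn}
Let $A'=(\ba_1,\ldots,\ba_n)$. For $k\in\NN$, let $J_k\subseteq S_{A'}$ be the ideal spanned by the $t^\bc$ such that $\bc+i\ba_0\in\NN A'$ for some $i$ with $1\le i\le k$. In particular $J_0=0$. These ideals increase, so they equal their union $J$ from some index $K$ on. The ideal $J$ is called $\overline J_{A,0}$ in \cite{RSW}.

If $A'$ has rank $d$, we call a face $F$ of $A'$ \emph{fully visible} when $h_\tau(\ba_0)<0$ for all facets $\tau\supseteq F$ of $A'$. The improper face $\{1,\ldots,n\}$ is fully visible.
\end{ntn}

Suppose that $A'$ has rank $d$. Every cell is then of the form $F$ or $F\cup\{0\}$ for a face $F$ of $A'$. The corresponding face of $P$ is cut out of the cone spanned by the $-h_\tau$, $\tau\supseteq F$, by $L(\ba_0)\le1$ or by $L(\ba_0)=1$. Hence the interior cells are
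\begin{equation}\label{eq-cells}
F\ \ (F\text{ fully visible}),\qquad F\cup\{0\}\ \ (F\text{ proper and fully visible}).
\end{equation}
Their codimensions are $\codim F$ and $\codim F-1$.

\begin{thm}\label{thm-gkz}
Let $\eps\in\CC$ and $\gamma=\beta-\eps\ba_0$.
\begin{enumerate}
\item The number $\eps$ is a root of $b$ if and only if
\[
\gamma\in\qdeg(S_{A'}/J),\qquad\text{or}\qquad\eps\in\{0,\ldots,K-1\}\text{ and }\gamma\in\qdeg(S_{A'}/J_\eps).
\]
\item If $\eps\notin\{0,\ldots,K-1\}$, its multiplicity is that of $\eta=-\eps$ in Theorem \ref{thm-fourier} for the matrix $A^-=(-\ba_0,\ba_1,\ldots,\ba_n)$ and the same $\beta$.
\item Suppose that $\ZZ A'=\ZZ^d$ and that $S_A$ and $S_{A'}$ are normal. Let $r$ be the largest codimension of a face $F$ of $A'$ with
\[
\gamma\in\ZZ^d+\CC F\quad\text{and}\quad0\le h_\tau(\gamma)<-h_\tau(\ba_0)\ \text{ for all facets }\tau\supseteq F\text{ of }A'.
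\]
Then the multiplicity of $\eps$ is $r$ if $\eps\neq0$, and $r+1$ if $\eps=0$.
\end{enumerate}
\end{thm}

Part (1) shows that the bound of \cite[Theorem 3.4]{RSW} is sharp up to integers, and it says which integers occur. In all cases, including those not covered by (2) and (3), the multiplicity is given by Theorem \ref{thm-main}(2).

\begin{proof}
(1) A vector $(k,u')\in\NN\times\NN^n$ lies in $\calO$ if and only if $t^{A'u'}\notin J_k$. So the linear automorphism $(\bc,k)\mapsto(\bc-k\ba_0,k)$ takes the graph of $\nu$ to $\bigcup_k\deg(S_{A'}/J_k)\times\{k\}$. The closure of this set is
\[
\bigl(\qdeg(S_{A'}/J)\times\CC\bigr)\ \cup\ \bigcup_{k<K}\qdeg(S_{A'}/J_k)\times\{k\}.
\]
Now apply Theorem \ref{thm-main}(1).

(2) Let $Z$ be the closure of $\{u'\in\NN^n\mid t^{A'u'}\notin J\}$. Away from $\theta_0\in\{0,\ldots,K-1\}$, the set $\overline\calO$ agrees with $\CC\times Z$. For $\bc\in\NN A'$, the condition $t^\bc\in J$ means $\bc\in-\ba_0+\NN A^-$. So $\CC\times Z$ is also the closure of the set of optimal solutions for $A^-$ and the weight $-\be_0$. The substitution $\theta_0\mapsto-\theta_0$ preserves $\CC\times Z$ and exchanges $A\theta-\beta$ with $A^-\theta-\beta$. The claim follows from Lemma \ref{lem-graded}.

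(3) The semigroup $\Lambda=\{(\bc,k)\in\NN A\times\ZZ\mid k\geq\nu(\bc)\}$ is generated by $(0,1)$ and the $(\ba_j,w_j)$. We show that it is normal. Let $(\bc,k)$ be a lattice point of its cone. Then $\bc-\lambda\ba_0\in\RR_{\geq0}A'$ for some real $\lambda\in[0,k]$. Also $\bc\in\NN A$, since $S_A$ is normal. If $\nu(\bc)>k$, convexity would give $\bc-k\ba_0\in\ZZ^d\cap\RR_{\geq0}A'=\NN A'$, a contradiction. So $\CC[\Lambda]$ is normal and hence Cohen--Macaulay \cite{Hoc}. The same then holds for $\CC[\Lambda]/(t^{(0,1)})=R_A/\ini_w(I_A)$ as far as Cohen--Macaulayness is concerned, and Theorem \ref{thm-main}(3) applies.

It remains to list the full pairs. Write $\bc=\bc'+\nu(\bc)\ba_0$ with $\bc'\in\NN A'$. The maximal cells are $\{1,\ldots,n\}$ and the sets $\tau\cup\{0\}$ with $h_\tau(\ba_0)<0$. Since $\bc+\NN A'$ meets $\NN A'$, stability for the first cell means $\nu(\bc)=0$. Stability for $\tau\cup\{0\}$ means that $\bc'+\NN\tau$ misses $\deg(J)$. By normality of $S_{A'}$, this says $h_\tau(\bc')<-h_\tau(\ba_0)$.

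As in the proof of Theorem \ref{thm-fourier}(4), it follows that a proper face $F$ satisfies the conditions in the statement exactly when there is a full pair $(\bc,F\cup\{0\})$ of value $\eps$. A full pair $(\bc,F)$ has value $0$, and one exists exactly when $F$ satisfies those conditions for $\eps=0$. By \eqref{eq-cells}, the two kinds of pairs contribute the exponents $\codim F$ and $1+\codim F$.
\end{proof}

\begin{exa}
Let $A=(1,2,3)$. Then $S_{A'}=\CC[t^2,t^3]$, $J_1=(t^2,t^3)$ and $J_2=S_{A'}$. The bound of \cite{RSW} allows the roots $0$ and $1$. All roots are simple by Theorem \ref{thm-main}(4). So $b=s(s-1)$ for $\beta=1$, and $b=s$ for every other $\beta$.
\end{exa}

\subsection{Monodromy around a hyperplane}
If $A'$ has rank $d-1$, then $M_A(\beta)$ is an exterior product of a module in $x_1,\ldots,x_n$ with a one-variable module defined by an equation $\theta_0=\text{const}$. We set this case aside.

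\begin{thm}\label{thm-gkz-mon}
Let $A'$ have rank $d$ and let $\alpha\in\CC$. Let $r(\alpha)$ be the largest codimension of a fully visible face $F$ of $A'$ with $\beta-\alpha\ba_0\in\ZZ^d+\CC F$. Then the nilpotency index of $x_0\del_0-\alpha$ on $\Psi^\alpha$ is
\[
m(\alpha)=\begin{cases}r(\alpha)+1&\text{if }\alpha\in\NN,\\ r(\alpha)&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
We evaluate $m_{\ZZ^d}(\alpha)$ on the cells \eqref{eq-cells}. For $G=F$, a vector $v$ as in Proposition \ref{prp-jordan} exists if and only if $\alpha\in\NN$ and $\beta-\alpha\ba_0\in\ZZ^d+\CC F$. For $G=F\cup\{0\}$ only the second condition is needed. So $m_{\ZZ^d}(\alpha)$ is the number displayed.

In both cases $F$ is itself an interior cell, and $w$ vanishes on $\CC^F$. Subtracting a large multiple of $\sum_{j\in F}\be_j$ from $v$ thus preserves $w\cdot v$, and by \eqref{eq-deep} it moves $\beta-Av$ into $\NN A$. Hence the two bounds of Proposition \ref{prp-jordan} coincide.
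\end{proof}

\begin{rmk}
The theorem concerns the nearby and vanishing cycles along the entire hyperplane, including the parts supported on proper subvarieties of it. At a general point of the hyperplane the Jordan blocks may be smaller.
\end{rmk}

\end{document}
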